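\documentclass[reprint, amsmath, amssymb, aps]{revtex4-2}
\usepackage{booktabs}
\newcommand{\G}{\mathcal G}
\newcommand{\x}{\mathbf x}

\begin{document}

\title{Green's-Function Cost Functionals and the Limits of Robust Wave Function Optimization in VMC}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how closely a zero-variance cost functional can approach energy minimization in Variational Monte Carlo (VMC). A recent benchmark on $\mathrm H_2^+$ found the variance surpassed by the Mean Absolute Deviation (MAD) at short distances and by a logarithmic loss, $\mathcal L_{-4}$, at long ones. We construct functionals $\G_m$ that correlate the residual along $m$ steps of the free Green's function and have estimators of finite variance. For any Coulomb system with an isolated, nondegenerate ground state, and any ansatz restricted to energies below the first excited level, minimizing $\G_m$ gives an energy error within a factor $1+O(\vartheta^m)$ of the best possible, with $\vartheta<1$. For $\mathrm H_2^+$ the bound is uniform in the internuclear distance $R$. The variance and its robust alternatives admit no such factor, and the robust ones can be driven to zero at a wrong energy. For the Guillemin--Zener function we solve the benchmark exactly at both ends of the curve. The best of the earlier alternatives has $1.68$ times the optimal error as $R\to0$ and $1.066$ times as $R\to\infty$. For the parameter-free $\G_1$, both factors are exactly $1$.
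\end{abstract}

\maketitle

\section{Introduction}

A trial wave function $\Psi$ in variational Monte Carlo (VMC) can be optimized by lowering its energy $E=\langle H\rangle$, or by narrowing the distribution of its local energy $E_L=H\Psi/\Psi$. The second route minimizes
\begin{equation}
\mathcal L_g=\big\langle g(E_L-E_R)\big\rangle ,
\label{eq:Lg}
\end{equation}
where the average is over $\Psi^2$, the center $E_R$ is the mean or the median of $E_L$, and $g$ is a loss function. Such a functional has a known minimum, zero, which every eigenstate attains. The price is a higher energy. We measure it by the error ratio
\begin{equation}
Q=\frac{E(\hat\Psi)-E_0}{\inf_\Psi E(\Psi)-E_0}\ \ge 1 ,
\end{equation}
where $E_0$ is the exact energy, $\hat\Psi$ minimizes the cost functional within the ansatz, and the infimum is over the same ansatz.

Bressanini recently compared four losses on $\mathrm H_2^+$ \cite{Bressanini2026}:
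\begin{align*}
g_{\rm Var}&=x^2, & g_{\rm C}&=\log(1+x^2/s^2),\\
g_{\rm MAD}&=|x|, & g_{-4}&=\log(1+x^4/s^4).
\end{align*}
The first is centered at the mean and the others at the median, and $s$ is a tuned scale. With the Guillemin--Zener (GZ) wave function, he found numerically that the variance is beaten at every distance: by MAD in the bonding region and by $\mathcal L_{-4}$ toward dissociation. None of the four was best everywhere, and none came with a bound on $Q$.

This paper gives zero-variance functionals for which $Q$ is provably as close to $1$ as desired, whatever the form of the ansatz. It also shows that no choice of loss in Eq.~\eqref{eq:Lg} can achieve this. All results are analytical.

Section~\ref{sec:history} reviews the earlier work on which we build. Section~\ref{sec:theory} derives the obstruction for pointwise losses, defines the new functionals, and relates them to the energy error.

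Section~\ref{sec:methods} gives their Monte Carlo estimator and specifies the benchmark, whose solution is presented in Section~\ref{sec:results}. Section~\ref{sec:conclusions} states what remains open. The appendices contain the proofs specific to $\mathrm H_2^+$.

\section{A History of the Problem}\label{sec:history}

\subsection{From the Variance to Robust Losses}

Temple in 1928 and Weinstein in 1934 showed that a small variance forces the energy to lie near the spectrum \cite{Temple,Weinstein}. James and Coolidge observed in 1937 that the variance gives more weight to short-range errors than the energy does, so that the two criteria select different functions \cite{James}. Frost noticed in 1942 that a fit on finitely many points can converge to a constant but wrong local energy \cite{Frost}. Variance minimization became standard after the work of Umrigar, Wilson, and Wilkins in 1988 \cite{Umrigar}.

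Alexander and coworkers tested MAD in 1991 \cite{Alexander}, and Bressanini, Morosi, and Mella motivated robust losses by maximum likelihood in 2002 \cite{BMM}. Trail found in 2008 that the density of $E_L$ generically has $E^{-4}$ tails \cite{TrailA}. He also introduced residual sampling, which restores the Central Limit Theorem for the variance without changing its minimizer \cite{TrailB}.

\subsection{The Integral Equation}

A separate line of work writes the Schr\"odinger equation as $\Psi=-(T-E)^{-1}V\Psi$. Svartholm iterated this equation in 1945, estimating the coupling constant from quotients of successive moments \cite{Svartholm}. Its symmetrized kernel is the Birman--Schwinger operator \cite{BS}. Kalos sampled the iteration by Monte Carlo in 1962 \cite{Kalos}, and Hall, Hyslop, and Rees based a variational principle on the same equation \cite{Hall}. Our functionals are these classical quotients, evaluated at the energy of the trial function and rewritten in terms of its residual.

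Numerical analysts have shown that a dual Sobolev norm of the residual is equivalent to the eigenvalue error, and use it for a posteriori estimates \cite{Cances}. Our first functional is a squared norm of this kind. What we add is the use of the whole sequence as VMC cost functionals, with a bound on $Q$ that tends to one, an estimator of finite variance, and an exact comparison with the pointwise losses.

\subsection{Neural-Network Wave Functions}

Grohs and Nobile proved in 2026 that heavy tails are generic for broad classes of ansatzes, and that a clipped form of energy minimization converges to stationary points \cite{Grohs}. Jin described neural-network states with sharp edges that finite batches miss, so that the sampled variance falsely suggests convergence \cite{Jin}. The false convergence derived below differs from Frost's and Jin's in that it persists with infinitely many samples.

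\section{Theoretical Background}\label{sec:theory}

Let $H=T+V$ be the electronic Hamiltonian of $N$ electrons and fixed nuclei, in atomic units and without nuclear repulsion. Trial functions are real, normalized elements of the Sobolev space $H^2(\mathbb R^{3N})$ with a fixed permutational and point-group symmetry about the origin. Within that symmetry we assume a nondegenerate ground state $\Psi_0$, with the rest of the spectrum starting at $E_1>E_0$. We write
\[
\Delta E=E-E_0,\qquad \rho=(H-E)\Psi .
\]
We often use Hardy's inequality in the form $\|Y\phi\|\le C\|\phi\|_{H^1}$, where $Y$ is the sum of all inverse electron--electron and electron--nucleus distances.

\subsection{Pointwise Losses and False Convergence}

By a \emph{loss} we mean a continuous even function $g$, nondecreasing in $|x|$ and vanishing only at $0$, with $g\le C(1+x^2)$. Under $E^{-4}$ tails, the estimator of $\mathcal L_g$ has finite variance precisely when
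\begin{equation}
\int_1^\infty g(x)^2x^{-4}\,dx<\infty .
\label{eq:robust}
\end{equation}
We then call $g$ \emph{robust}. MAD, Cauchy, $\mathcal L_{-4}$, and every bounded loss are robust. The part of the integral beyond $x$ is at least $g(x)^2/3x^3$, so a robust loss satisfies $g(x)=o(|x|^{3/2})$.

Such a loss cannot detect a hard wall. The idea comes from fixed-node wave functions, whose local energy is constant away from their nodes \cite{Foulkes}. The lowest Dirichlet eigenvalue of $H$ in the ball $|\x|<L$ varies continuously from $+\infty$ to $E_0$ as $L$ grows. Given $\lambda>E_0$, choose $L$ so that it equals $\lambda$, and let $\phi$ be a normalized eigenfunction. Hardy's inequality gives $V\phi\in L^2$, so $\phi$ is in $H^2$ of the ball by elliptic regularity.

Let $S_h$ be the shell $L-2h<|\x|<L$. The trace theorem for $\nabla\phi$, followed by Poincar\'e's inequality, gives
\begin{equation}
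\int_{S_h}|\nabla\phi|^2\le Ch,\qquad \int_{S_h}\phi^2\le Ch^3 .
\end{equation}
Put $\Psi_h\propto\chi_h\phi$, with $\chi_h=\chi((L-|\x|)/h)$ and $\chi$ a smooth step from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$. Then
\[
(H-\lambda)\chi_h\phi=-\nabla\chi_h\cdot\nabla\phi-\tfrac12\phi\nabla^2\chi_h
\]
is supported in $S_h$ and has squared norm $O(1/h)$. Thus $E_L=\lambda$ except on a set of probability $O(h^3)$. For $0<p\le2$, H\"older's inequality yields
\begin{equation}
\langle|E_L-\lambda|^p\rangle\le C\,h^{-p/2}\,h^{3(1-p/2)}=C\,h^{3-2p}.
\label{eq:threehalves}
\end{equation}

The median is $\lambda$ for small $h$, and the mean tends to $\lambda$ by the case $p=1$. The region outside $S_h$ therefore contributes $o(1)$ to $\mathcal L_g$. For any $\eta>0$, a robust loss obeys $g(x)\le\eta|x|^{3/2}+C_\eta$. By the case $p=3/2$, the shell contributes at most $C\eta+O(h^3)$. Hence $\mathcal L_g(\Psi_h)\to0$.

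Unbounded losses also reject some very accurate functions. Take $\Phi_k\propto u_k\Psi_0$ with
\[
u_k=1+k^{-3/2}\zeta(|\x|)\sin k|\x| ,
\]
where $\zeta\in C_c^\infty(0,\infty)$ equals $1$ on a shell $S$ of positive probability. Its energy error is
\[
\tfrac12\int|\nabla u_k|^2\Psi_0^2\Big/\!\int u_k^2\Psi_0^2=O(1/k).
\]
On $S$, the difference $k^{-1/2}(E_L-E_0)-\frac12\sin k|\x|$ tends to zero almost everywhere, and the law of $\sin k|\x|$ tends to the arcsine law, which has no atoms. So $|E_L-E_R|\to\infty$ in probability on $S$, whatever the center.

If $g$ is unbounded, $\mathcal L_g(\Phi_k)$ eventually exceeds the loss of any fixed trial function. If $g$ is bounded it is robust, and $\mathcal L_g(\Phi_k)>\mathcal L_g(\Psi_h)$ for small $h$. In both cases we can form an ansatz of two functions in which the preferred one has energy near $\lambda$ and the other has error $O(1/k)$. We have proved:

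\medskip\noindent\textbf{Theorem 1.}
\emph{(a) For every robust loss and every $\lambda>E_0$, there are trial functions with $\mathcal L_g\to0$ and $E\to\lambda$. (b) For every loss, including the variance, and every $\bar E>E_0$, the ratio $Q$ is unbounded over ansatzes with energies below $\bar E$.}
\medskip

Since the integrand of $\mathcal L_g$ is bounded by $C[\Psi^2+(H\Psi)^2]$, the functional is $H^2$-continuous at $\Psi_h$ for small $h$. Part (a) therefore holds within any family of networks that is dense in $H^2$.

\subsection{The Green's-Function Functionals}

Fix a ceiling $\bar E$ with $E_0<\bar E<\min(E_1,0)$, and consider trial functions with $E\le\bar E$. Some restriction of this kind is necessary, because zero-variance functionals also vanish at excited states. Define
\begin{gather}
G=(T-E)^{-1},\qquad A=M(T-E),\nonumber\\
M=1+(N-1)\sqrt{N/(8|\bar E|)} .
\end{gather}
This $M$ ensures $H-E\le A$. To see it, drop the nuclear attraction and sum the hydrogenic bound $r_{ij}^{-1}\le t(T_i+T_j)+1/(4t)$ over pairs, with $t^2=N/(8|\bar E|)$. For one electron, $M=1$.

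We replace the mean square of the residual by its correlations
\begin{equation}
C_j=\langle\rho|K^jA^{-1}|\rho\rangle,\qquad K=1-A^{-1}(H-E),
\end{equation}
and set, for $m\ge1$,
\begin{equation}
\G_m=\frac{\sum_{j=0}^{m-1}C_j}{D+\sum_{j=0}^{m-1}(m-1-j)\,C_j},
\label{eq:Gm}
\end{equation}
where $D=\langle\Psi|A|\Psi\rangle=M|\langle V\rangle|$. No knowledge of $E_0$ is needed to evaluate it. For one electron the first member is
\begin{equation}
\G_1=\frac{\langle\rho|(T-E)^{-1}|\rho\rangle}{|\langle V\rangle|}.
\end{equation}

To analyze these functionals, introduce the bounded operator and the unit vector
\[
B=1-A^{-1/2}(H-E)A^{-1/2}\ge0,\quad f=\frac{A^{1/2}\Psi}{\sqrt D}.
\]
Since $K=A^{-1/2}BA^{1/2}$, we have $C_j=D\langle f|(1-B)^2B^j|f\rangle\ge0$. Moreover $C_0=0$ only if $\rho=0$. Thus $\G_m\ge0$, with equality exactly at eigenstates.

The moments $\nu_j=\langle f|B^j|f\rangle$ satisfy $\nu_0=\nu_1=1$, because $\langle\Psi|\rho\rangle=0$. Summing $C_j/D=\nu_{j+2}-2\nu_{j+1}+\nu_j$ once and then twice gives
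\begin{equation}
\G_m=\frac{\nu_{m+1}-\nu_m}{\nu_m}.
\label{eq:quotient}
\end{equation}
In particular, $\G_1$ is the variance of the bounded operator $B$, which takes the place of the unbounded $H$.

\subsection{The Relationship with the Energy Error}

Write $\|B\|=1+\delta$. The number $\delta$ depends on the trial function only through its energy:
\begin{equation}
\delta(E)=\sup_{\|\phi\|=1}\frac{E-\langle\phi|H|\phi\rangle}{M(\langle\phi|T|\phi\rangle-E)} .
\label{eq:delta}
\end{equation}
Choosing $\phi=\Psi_0$ gives a lower bound, and $H\ge E_0$ with $T\ge0$ gives an upper one. With $V_0=\langle\Psi_0|V|\Psi_0\rangle$,
\begin{equation}
\frac{\Delta E}{M|V_0|}\le\delta\le\frac{\Delta E}{M|E|}\le\bar\delta\equiv\frac{\bar E-E_0}{M|\bar E|}.
\label{eq:deltabounds}
\end{equation}
Furthermore, $\delta/\Delta E$ is nondecreasing in $E$. Indeed, for each $\phi$ with a positive numerator in Eq.~\eqref{eq:delta}, both $(E-\langle\phi|H|\phi\rangle)/(E-E_0)$ and the inverse of the denominator are nondecreasing.

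Let $\vartheta<1$ be a number such that, for each $E\in[E_0,\bar E]$,
\begin{equation}
H-E\ge(1-\vartheta)A
\label{eq:theta}
\end{equation}
as forms on some subspace of codimension one. Such a number always exists. On the complement of $\Psi_0$ we have both $H-E\ge E_1-\bar E$ and $H-E\ge T/2-C$, and a convex combination of the two gives Eq.~\eqref{eq:theta}.

Suppose $E>E_0$. By the min--max principle, the spectrum of $B$ consists of the simple eigenvalue $1+\delta$ and a part in $[0,\vartheta]$. Let $\Lambda_0$ be the weight of $f$ on that eigenvalue and $\Lambda$ the rest of its spectral measure. The identity $\nu_1=\nu_0$ reads
\[
\int(1-z)\,d\Lambda(z)=\Lambda_0\delta .
\]
It follows that $\Lambda_0>0$ and
\begin{align*}
\nu_{m+1}-\nu_m&\ge\Lambda_0\delta\,[(1+\delta)^m-\vartheta^m],\\
\nu_m&\le\Lambda_0\,[(1+\delta)^m+\delta\vartheta^m/(1-\vartheta)].
\end{align*}
We also have $\nu_{m+1}\le(1+\delta)\nu_m$, which uses only $B\ge0$. Equation~\eqref{eq:quotient} then gives
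\begin{equation}
\frac{\delta}{\kappa_m}\le\G_m\le\delta,\qquad
\kappa_m=\frac{1+\bar\delta\vartheta^m/(1-\vartheta)}{1-\vartheta^m}.
\label{eq:sandwich}
\end{equation}
If $\G_m(\Psi)\le\G_m(\Phi)$, then $\delta(E_\Psi)\le\kappa_m\delta(E_\Phi)$. When $E_\Psi>E_\Phi$, the monotonicity of $\delta/\Delta E$ carries this inequality over to the energy errors. Otherwise there is nothing to prove. This is our main result:

\medskip\noindent\textbf{Theorem 2.}
\emph{For every ansatz with energies at most $\bar E$, any minimizer of $\G_m$ has}
\begin{equation}
Q\le\kappa_m=1+O(\vartheta^m).
\end{equation}
\emph{In addition, every trial function with $E\le\bar E$ satisfies}
\begin{equation}
M|E|\,\G_m\le\Delta E\le\kappa_mM|V_0|\,\G_m .
\label{eq:twosided}
\end{equation}

The ansatz may be nonlinear and may have nodes and incorrect cusps. Equation~\eqref{eq:twosided} excludes both of the failures behind Theorem~1.

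\section{Computational Methodology}\label{sec:methods}

Since $K=1-(1+GV)/M$, each $C_j$ is a linear combination of the integrals $J_l=\langle\rho|(GV)^lG|\rho\rangle$ with $l\le j$. As in Kalos's method, $|E|G$ is the transition density of a random step. One draws $\tau$ from the exponential law of rate $|E|$ and adds to each coordinate an independent Gaussian of variance $\tau$.

Draw $\x_0$ from a density $\Gamma^2/\mathcal N$, generate $\x_1,\dots,\x_m$ by such steps, and form
\begin{equation}
\xi_l=\frac{2\rho(\x_0)\,V(\x_1)\cdots V(\x_l)\,\rho(\x_{l+1})}{|E|^{l+1}\,[\Gamma(\x_0)^2+\Gamma(\x_{l+1})^2]}.
\end{equation}
The step density is symmetric. Averaging each path with its reverse therefore replaces the weight $2\Gamma(\x_0)^2$ by the bracket in the denominator. Bounding that bracket below by $2\Gamma(\x_0)\Gamma(\x_{l+1})$ in the second moment, we obtain
\begin{equation}
\mathbb E\,\xi_l=\frac{J_l}{\mathcal N},\qquad
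\mathbb E\,\xi_l^2\le\frac{\langle v|(GV^2)^lG|v\rangle}{\mathcal N|E|^{l+1}},
\end{equation}
where $v=\rho^2/\Gamma$. By Hardy's inequality, $G^{1/2}V^2G^{1/2}$ is bounded, so the variance is finite whenever $v\in H^{-1}$. This holds in two cases.

\begin{description}
\item[\textbf{Standard sampling}] Take $\Gamma=|\Psi|$ and suppose $|E_L|\le C(1+Y)$. Then $|\langle\phi|v\rangle|\le C\|(1+Y)\phi\|\,\|(1+Y)\Psi\|$, and Hardy's inequality applies. This covers the $E^{-4}$ tails caused by incorrect cusps, including those of the GZ function.
\item[\textbf{Residual sampling}] Following Trail \cite{TrailB}, take $\Gamma^2=\Psi^2+\rho^2/s^2$ for any $s>0$. Then $v\le s|\rho|\in L^2$ for every trial function, with or without nodes.
\end{description}

In both cases $\rho=0$ almost everywhere on $\{\Gamma=0\}$, and $-MV\Psi^2/\Gamma^2$ estimates $D/\mathcal N$ with finite variance. The constant $\mathcal N$ cancels in Eq.~\eqref{eq:Gm}. For given $E$ and independent paths, the estimate of $\G_m$ thus obeys the Central Limit Theorem. At an eigenstate, every $\xi_l$ vanishes.

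Our benchmark is that of Ref.~\cite{Bressanini2026}: the gerade ground state of $\mathrm H_2^+$, with $V=-U$ and $U=1/r_A+1/r_B$. The GZ function \cite{GZ} is
\begin{align}
\Psi&\propto e^{-a(r_A+r_B)/2}\cosh[b(r_A-r_B)/2]\nonumber\\
&\propto e^{-\alpha r_A-\beta r_B}+e^{-\beta r_A-\alpha r_B},
\end{align}
with $\alpha=(a+b)/2$ and $\beta=(a-b)/2$. We minimize the exact functionals, at any fixed scale $s$, over fixed neighborhoods of the atomic solutions:
\begin{equation}
\begin{aligned}
|a-2|\le\tfrac12,\quad |b-1|\le\tfrac12 &\qquad (R\to0),\\
|\alpha-1|\le\tfrac14,\quad |\beta|\le\tfrac14 &\qquad (R\to\infty).
\end{aligned}
\label{eq:boxes}
\end{equation}

\section{Results and Discussion}\label{sec:results}

\subsection{Arbitrary Ansatz}

Appendix~\ref{app:theta} shows that for $\mathrm H_2^+$ the ceiling
\begin{equation}
\bar E=-\frac12-\frac1{1+R}
\label{eq:ceiling}
\end{equation}
allows $\vartheta=8/9$ and $\bar\delta\le3$. Hence, at every $R$ and for every gerade ansatz below this ceiling,
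\begin{equation}
Q\le\frac{1+27\,(8/9)^m}{1-(8/9)^m}.
\end{equation}
For $0.2\le R\le10$ the ceiling is more than $9$ millihartree above $E_0$. It therefore admits all the optimized GZ functions of Ref.~\cite{Bressanini2026}, whose reported errors are below $1.6$ millihartree. At any distance, a functional that misses the energy optimum is beaten by $\G_m$ for all large $m$.

The uniform constants are crude. The appendix also gives $\vartheta=(2|\bar E|)^{-1/2}$ for any $\bar E<-1/2$. At $R=2$, where $E_0=-1.1026$ \cite{Bates}, the ceiling $\bar E=-1.1$ yields $Q<1.11$ for $m=6$ and $Q<1.01$ for $m=12$.

\subsection{Guillemin--Zener Ansatz}

At the two ends of the curve a single step suffices. Appendix~\ref{app:limits} proves the following.

\medskip\noindent\textbf{Theorem 3.}
\emph{For the GZ function with the parameter ranges \eqref{eq:boxes}, the error ratios have the limits in Table~\ref{tab:Q}. In particular, $\G_1$ gives a strictly lower energy than each of the four pointwise functionals for all sufficiently small and all sufficiently large $R$.}
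\medskip

\begin{table}[htbp]
\caption{Limits of $Q$. The optimal energy error is asymptotic to $8R^4/9$ as $R\to0$ and to $1/(4R^4)$ as $R\to\infty$. The decimal entries come from the roots of elementary equations in Appendix~\ref{app:limits}.}
\label{tab:Q}
\begin{tabular}{lcc}
\toprule
Functional & $\quad R\to0\quad$ & $\quad R\to\infty\quad$\\
\midrule
Variance & $\infty$ & $3/2$\\
Cauchy & $\infty$ & $3/2$\\
MAD & $1.68$ & $1.879$\\
$\mathcal L_{-4}$ & $\infty$ & $1.066$\\
$\G_1$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

The table explains the reversal seen in Ref.~\cite{Bressanini2026}. MAD beats the variance at short distance and loses to it at long distance, where $\mathcal L_{-4}$ beats both. The divergences in the first column are asymptotic and need not be visible at $R\ge0.2$.

The proof also changes the interpretation of the benchmark. The success of $\mathcal L_{-4}$ was attributed there to a tail matched to the $E^{-4}$ law. As $R\to\infty$, however, only the behavior $g\sim|x|^d$ near zero determines the minimizer. The distant proton polarizes the atom, the optimal parameter is $\beta\simeq q/R^2$, and
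\begin{equation}
Q\to1+2(q-2)^2 ,
\label{eq:Qq}
\end{equation}
where $q$ minimizes the hydrogenic average $\langle|r-q|^d\rangle$. Any Lipschitz loss with a quartic core gives the same $1.066$, whatever its tail. The functional $\G_1$ instead selects $q=\langle r^2\rangle/\langle r\rangle=2$, which is the energy optimum.

\section{Conclusions}\label{sec:conclusions}

No pointwise loss of the local energy guarantees an energy error within a fixed factor of the best, and those that tame the $E^{-4}$ tails can converge to a wrong energy. Correlating the residual through the free Green's function removes both defects, while keeping the zero-variance property and a finite estimator variance. On $\mathrm H_2^+$, the functionals $\G_m$ approach energy minimization uniformly along the curve, and $\G_1$ already matches it at both ends with no scale to tune.

We have not shown that $m=1$ beats the pointwise losses at intermediate distances, where our guarantee requires larger $m$. We have run no simulations and make no claim about efficiency. The statistical error may grow with $m$ and $N$, the constant $\vartheta$ is close to one when the gap is small, and a finite-sample estimate of $\G_m$ can be negative. Measuring these costs for neural-network wave functions is the natural next step.

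\appendix

\section{The Constant $\vartheta$ for $\mathrm H_2^+$}\label{app:theta}

Write $E=-k^2/2$. Since $M=1$, Eq.~\eqref{eq:theta} says that $T-U/\vartheta\ge-k^2/2$ on a subspace of codimension one. Recall that $T-Z/r\ge-Z^2/8$ on functions orthogonal to $e^{-Zr}$.

A gerade function orthogonal to $e^{-2kr_A}$ is also orthogonal to $e^{-2kr_B}$. Averaging the two hydrogenic bounds with $Z=2k$ gives $T-kU\ge-k^2/2$. We may therefore take $\vartheta=(2|\bar E|)^{-1/2}$, and the case $k=1$ shows that $E_1\ge-1/2$. With the ceiling \eqref{eq:ceiling}, this $\vartheta$ is below $8/9$ for $R\le6.5$.

For $R\ge6.5$ we localize. Let the angle $\omega$ rise linearly along the axis from $0$ at $A$ to $\pi/2$ at $B$, and be constant beyond. The kinetic energies of $\phi\cos\omega$ and $\phi\sin\omega$ add up to that of $\phi$ plus at most $\pi^2\|\phi\|^2/8R^2$. From $\sin^2\omega\le3\omega/4$ and $r_A\ge2R\omega/\pi$ we get $\sin^2\omega/r_A\le3\pi/8R$, and likewise for $\cos^2\omega/r_B$.

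Impose $\phi\cos\omega\perp e^{-Zr_A}$, which by symmetry implies the corresponding condition at $B$. Then
\[
T-ZU\ge-\frac{Z^2}8-\frac{3\pi Z}{4R}-\frac{\pi^2}{8R^2}.
\]
Take $Z=9/8$ and use $1/(1+R)\ge13/(15R)$. The right side exceeds $\bar E$ by at least $0.34-1.79/R-1.24/R^2$, which is positive for $R\ge6.5$. So $\vartheta=8/9$ is allowed at all $R$.

Averaging $T-2/r_A\ge-2$ and $T-2/r_B\ge-2$ gives $E_0\ge-2$, hence $\bar\delta\le3$. Finally, the energy of a $1s$ orbital on one proton is an upper bound on $E_0$, and gives
\[
\bar E-E_0\ge\frac{1-(1+R)^2e^{-2R}}{R(1+R)}>0 .
\]
This exceeds $0.009$ for $0.2\le R\le10$.

\section{The Two Limits of the Guillemin--Zener Function}\label{app:limits}

Let $F=R^{-2}$ at dissociation and $F=R^2$ at the united atom. The four losses satisfy $g(x)\le C|x|^d$ everywhere and $g(x)\sim C|x|^d$ at zero. Here $d=1$ for MAD, $d=2$ for the variance and Cauchy, and $d=4$ for $\mathcal L_{-4}$. We argue along sequences of $R$ and pass to subsequences freely.

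\subsection{The Scaled Local Energy}

\emph{Dissociation.} Put $\epsilon=F+|\alpha-1|+|\beta|$ and write $\Psi\propto\phi_A+\phi_B$, with
\[
\phi_A=e^{-\alpha r_A-\beta(r_B-R)}\le e^{-r_A/2}.
\]
The local energy of $\phi_A$ is
\[
E_A=-\frac{\alpha^2+\beta^2}2-\alpha\beta\,\hat{\mathbf r}_A\!\cdot\hat{\mathbf r}_B+\frac{\alpha-1}{r_A}+\frac{\beta-1}{r_B}.
\]
By symmetry it suffices to consider the half-space $r_A\le r_B$, where $\phi_B$ and $H\phi_B$ have $L^2$ norm $O(e^{-R/8})$. Use polar coordinates about $A$, with the axis pointing to $B$. On that half-space, uniformly in the parameters,
\begin{align}
E_A={}&c+\frac{\alpha-1}r+[\alpha\beta-(1-\beta)Fr]\cos\theta\nonumber\\
&+O\big(\epsilon(1+r^2)/R\big),
\label{eq:EA}
\end{align}
where $c=-(\alpha^2+\beta^2)/2+(\beta-1)/R$.

\emph{United atom.} Put $\epsilon=F+|a-2|$, $c=-a^2/2$, and $\mu=(r_A-r_B)/R$, and measure $r$ from the midpoint. Differentiation gives exactly
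\begin{gather}
E_L=c+\tfrac12(a-2)U+y,\qquad y=\frac{F\,n(\mu)}{4r_Ar_B},\label{eq:EU}\\
n(\mu)=\tfrac12(a^2-b^2)(1-\mu^2)+\frac{2b\mu}R\tanh\frac{bR\mu}2 .\nonumber
\end{gather}

In both cases, along a subsequence, $\Psi$ tends to a one-center function $\psi$ and $(E_L-c)\Psi/\epsilon$ tends to a function $w\psi$. At dissociation the convergence is in $L^2$ near each nucleus. At the united atom it is pointwise, with uniform exponential decay and a uniform $L^{7/5}$ bound, and hence holds in $L^{6/5}\subset H^{-1}$. The limiting energies, $(\alpha^2-\beta^2)(1/2-1/\alpha)$ and $a^2/2-2a$, are negative.

It follows that the law of $(E_L-c)/\epsilon$ converges, with its first absolute moment, to the law of $w$ under $\psi^2$. It also follows that $\G_1/\epsilon^2$ tends to a positive multiple of
\begin{equation}
\langle\rho_*|G|\rho_*\rangle,\qquad \rho_*=(w-\langle w\rangle)\psi .
\label{eq:Glimit}
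\end{equation}
The cross term between the nuclei vanishes at dissociation, because distant translates tend weakly to zero.

When $\epsilon=O(F)$ we scale by $F$ in place of $\epsilon$. At dissociation, with $(\alpha-1,\beta)/F\to(p,q)$, we have $\psi\propto e^{-r}$ and
\begin{equation}
w=p/r+(q-r)\cos\theta .
\end{equation}
At the united atom, with $3(2-a)/F\to t$, we have $\psi\propto e^{-2r}$ and
\begin{equation}
w=\frac13\Big(\frac1{r^2}-\frac tr\Big)+\frac{b^2-4/3}{4r^2}P_2(\cos\theta).
\end{equation}

\subsection{The Energy Errors}

Assume $\epsilon=O(F)$. At dissociation, $E$ is the energy of $\phi_A$ up to exponentially small terms. Factoring $e^{-r_A}$ out of $\phi_A$ gives
\begin{align*}
\langle T-1/r_A\rangle&=-\tfrac12+\tfrac12\langle|(\alpha-1)\hat{\mathbf r}_A+\beta\hat{\mathbf r}_B|^2\rangle\\
&=-\tfrac12+\tfrac12F^2(p^2+q^2)+o(F^2).
\end{align*}
Next expand $e^{-2\beta(r_B-R)}$ in $\langle1/r_B-1/R\rangle$. The zeroth order is exponentially small by Newton's theorem. The first order is $2\beta F\langle r^2\cos^2\theta\rangle=2qF^2$ up to $o(F^2)$, and the remainder is $O(F^3)$. The exact energy has the asymptotic expansion $E_0=-\frac12-R^{-1}-\frac94R^{-4}+O(R^{-6})$ \cite{MorganSimon}. Therefore
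\begin{equation}
\Delta E/F^2\to\tfrac14+\tfrac12p^2+\tfrac12(q-2)^2 .
\label{eq:dEinf}
\end{equation}

At the united atom, $H$ tends to $H_*=T-2/r$ in norm as a form on $H^1$, because $(T+1)^{-1/2}r^{-1}(T+1)^{-1/2}$ is compact. Let $\Pi$ project off the exact ground state. Then $\Pi\Psi=(H-E)^{-1}\Pi\rho$, so $\Delta E/F^2\to\langle\rho_*|(H_*+2)^{-1}|\rho_*\rangle$. The $s$ and $d$ waves decouple. For $u=(t-4)r-2\log r$ one checks that
\[
(H_*+2)\,u\psi=(r^{-2}-t/r+2t-8)\,\psi .
\]
The $s$ wave thus contributes $\langle u'^2\rangle/18$. Using $\langle1/r\rangle=2$ and $\langle1/r^2\rangle=8$, we find, with a constant $C_*>0$,
\begin{equation}
\Delta E/F^2\to\tfrac89+\tfrac1{18}(t-8)^2+C_*(b^2-\tfrac43)^2 .
\label{eq:dE0}
\end{equation}

\subsection{Localization of the Minimizers}

If $F/\epsilon\to0$, then $w$ is a nonzero combination of $1/r$ and $\cos\theta$, and so is not constant. Hence $|E_L-E_R|$ exceeds a fixed multiple of $\epsilon$ with probability bounded below, whatever the center, and the form \eqref{eq:Glimit} is positive. The bound $\G_1\le\Delta E/|E|$ holds for every $E<0$. Thus
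\begin{equation}
\mathcal L_g\gtrsim\epsilon^d,\qquad \Delta E\gtrsim\G_1\gtrsim\epsilon^2 .
\label{eq:coercive}
\end{equation}
Parameters with $\epsilon=O(F)$ give $\Delta E=O(F^2)$, $\G_1=O(F^2)$, and a MAD of $O(F)$. The minimizers of these three functionals therefore have $\epsilon=O(F)$, and their scaled parameters minimize the limiting expressions. Equations~\eqref{eq:dEinf} and \eqref{eq:dE0} then give the optimal errors quoted in Table~\ref{tab:Q}.

\subsection{The Minimizers at Dissociation}

First take $\alpha=1$ and $\beta=qF$. The limiting law is symmetric with a unique median, so $(E_R-c)/F\to0$. Up to the constant factor in $g\sim C|x|^d$,
\begin{equation}
\mathcal L_g/F^d\to\langle|\cos\theta|^d\rangle\,\langle|r-q|^d\rangle .
\label{eq:recovery}
\end{equation}
For the variance this follows from the $L^2$ convergence. The other three losses are Lipschitz, so replacing $E_L$ by $E_A$ costs $O(e^{-R/8})$. Then $|E_A-c|\le CF(1+r^2)$ by Eq.~\eqref{eq:EA}, and dominated convergence applies.

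By Eqs.~\eqref{eq:coercive} and \eqref{eq:recovery}, the minimizers of all four losses have $\epsilon=O(F)$. Along them, Fatou's lemma gives $\liminf\mathcal L_g/F^d\ge\langle|w-e|^d\rangle$, where $e$ is the limit of $(E_R-c)/F$. Averaging over $\cos\theta\to-\cos\theta$ and using convexity, this is at least the right side of Eq.~\eqref{eq:recovery}. Near $\cos\theta=0$ the inequality is strict unless $p=e=0$.

Hence $p=0$ and $q$ minimizes $\langle|r-q|^d\rangle$ under the density $4r^2e^{-2r}$:
\begin{description}
\item[$d=1$] $q$ is the median, $e^{-2q}(1+2q+2q^2)=\frac12$, so $q=1.3370$.
\item[$d=2$] $q$ is the mean, $3/2$.
\item[$d=4$] $z=q-\frac32$ solves $z^3+\frac94z=\frac34$, so $q=1.8189$.
\end{description}
Equation~\eqref{eq:dEinf} gives Eq.~\eqref{eq:Qq} and the tabulated values.

For $\G_1$, the $s$ and $p$ waves decouple in Eq.~\eqref{eq:Glimit}, so the coefficient of $1/r$ vanishes at the minimum. Now
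\[
(T+\tfrac12)\,r\cos\theta\,e^{-r}=2\cos\theta\,e^{-r}.
\]
Stationarity in $q$ therefore reads $\langle r(q-r)\rangle=0$. Thus $q=2$ and $Q\to1$.

\subsection{The Minimizers at the United Atom}

For $\G_1$, the $d$ wave decouples and vanishes at $b^2=4/3$. The identity
\[
(T+2)\,(\tfrac14-\tfrac12r)\,e^{-2r}=(1/r-2)\,e^{-2r}
\]
turns stationarity in $t$ into
\[
\mathrm{Cov}(r,\;r^{-2}-t/r)=t/2-4=0 .
\]
Thus $t=8$, and $Q\to1$ by Eq.~\eqref{eq:dE0}.

For MAD, Jensen's inequality over angles reduces the limit problem to minimizing the convex function $\langle|r^{-2}-t/r-e|\rangle$ of $(t,e)$. At the minimum, the sign of $r^{-2}-t/r-e$ is orthogonal to $1$ and to $1/r$. This requires two sign changes, at radii $x_1/4<x_2/4$, and the two conditions become
\begin{gather*}
x_1^2e^{-x_1}=x_2^2e^{-x_2},\\
(1+x_1)e^{-x_1}-(1+x_2)e^{-x_2}=\tfrac12 .
\end{gather*}
The intervals allowed by the first equation are nested, so the solution is unique: $x_1\approx1.164$ and $x_2\approx3.165$. Hence $t=4/x_1+4/x_2\approx4.70$. Near the sign changes, Jensen's inequality is strict unless $b^2=4/3$. Therefore $Q\to1+(t-8)^2/16\approx1.68$.

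For the other three losses, suppose that the minimizers had $\epsilon=O(F)$ along a subsequence. Then $n(\mu)$ lies between positive constants, and $E_R=c+O(F)$. So $x=E_L-E_R$ equals $y+O(F(1+U))$.

Lower $a$ by $F$. Since $F(1-\mu^2)\le4r_Ar_B$, Eq.~\eqref{eq:EU} shows that $x$ changes by $-FU/2+O(F)$. The change of sampling density contributes $O(FR^3)=o(F^2)$ to the loss, because $g\le Cx^2$ and $\int y^2=O(R^3)$. Expanding $g$ about $y$, we see that the loss changes by at most
\[
-\tfrac12F\langle g'(y)U\rangle+CF\langle g'(y)\rangle+CF^2\langle\gamma(1+U)^2\rangle+o(F^2).
\]
Here $g'(y)\ge0$, and $\gamma$ is the maximum of $|g''|$ within $CF(1+U)$ of $y$.

For $d=2$, the second and third terms are $O(F^2)$, while the shell $R<r<1$ gives $\langle g'(y)U\rangle\gtrsim F\log(1/R)$.

For $d=4$, we have $g'(y)\le Cy^2$, the function $\gamma$ is bounded and tends to zero pointwise, and $(1+U)^2$ is uniformly integrable. The second and third terms are thus $o(F^2)$, while the shell $R<r<2R$ gives $\langle g'(y)U\rangle\gtrsim F$.

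In both cases the loss decreases, which contradicts minimality. Hence $\epsilon/F\to\infty$, and Eq.~\eqref{eq:coercive} gives $Q\gtrsim\epsilon^2/F^2\to\infty$. This completes the proof of Theorem~3.

\end{document}
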